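# Fractal Magnetoconductance without a Quantum Cutoff in Nanowires with Funnel-Shaped Contacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetoconductance of a phase-coherent nanowire between two widening disordered contacts is analyzed without semiclassical or large-conductance approximations. The wire is an arbitrary scatterer, and the contacts are described by the isotropic model of disordered conductors. We prove that $\langle(\Delta G)^2\rangle\propto|\Delta B|^\gamma$ as $\Delta B\to0$. The exponent follows from the shape of the contacts and the prefactor from the transmission eigenvalues. With probability one the graph of $G$ vs. $B$ has Hausdorff and box dimension $2-\gamma/2$, so the fractal has no smallest scale. Conical contacts give the dimension $7/4$ for every wire. No mixed phase space is needed, and $\gamma$ in general differs from the dwell time exponent.

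---

The conductance $G$ of a phase-coherent sample depends on the magnetic field $B$ in an irregular but reproducible way [1]. Below the correlation field these conductance fluctuations (CF) are usually taken to be smooth. The increment $\Delta G=G(B+\Delta B)-G(B)$ then has a variance quadratic in $\Delta B$.

Ketzmerick [2] argued semiclassically that this fails if the probability for a path to enclose an area larger than $A$ decays as $A^{-\gamma}$ with $\gamma<2$. He predicted

$$\langle(\Delta G)^2\rangle\propto|\Delta B|^\gamma,\qquad D_F=2-\gamma/2, \tag{1}$$

where $D_F$ is the dimension of the graph of $G$ vs. $B$. Hegger *et al.* [3] then found exponents between 1.7 and 1.9 in gold nanowires, fitted over less than a decade in $\Delta B$. They ascribed them to trapping near regular orbits. They could not predict $\gamma$, and they saw no mechanism for $\gamma<2$ in an ordinary diffusive metal. Fractal and multifractal analyses of many other devices and models have followed [4,5].

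The theory has remained approximate. Equation (1) rests on the diagonal approximation and on Gaussian statistics. In a mixed phase space, quantum mechanics ends the fractal scaling at a finite scale. Below that scale one finds isolated resonances, which give a power law in the variance but no fractal graph [6,7]. Fractal energy dependence has been obtained for integrable scattering, under statistical assumptions on the resonances, and numerically in localized systems [8]. To our knowledge, Eq. (1) has not been proved in the limit $\Delta B\to0$ for any quantum model of a disordered or chaotic conductor.

In this letter we give such a proof for a nanowire with funnel-shaped contacts, and we calculate the exponent and the prefactor. The long-lived states are electrons that diffuse far into a contact and return. Such paths are known to matter in point contacts [9]. In particular, Ludoph and van Ruitenbeek [10] obtained the weight $V$ used below for voltage-dependent CF, to lowest order in the backscattering. Here multiple scattering is kept to all orders.

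We measure conductances in units of $e^2/h$ and count spin among the channels. Time-reversal symmetry is broken and the spins are mixed, as in gold at fields above the correlation field. The wire is any scatterer with $n$ channels at each end. We only require its unitary scattering matrix to be Lipschitz continuous in $B$ and to have nonzero transmission. It may be ballistic, diffusive or localized.

Each contact is infinitely long and has a finite resistance $R$. We build both contacts outward from the wire by adding thin slices. After a resistance $\tau$ has been added on each side, $s=R-\tau$ remains. The channel number $N(s)\ge n$ grows outward, and each new channel enters as a totally reflected one. A slice has reflection amplitudes $dZ$ from outside and $-dZ^\dagger$ from inside, and transmission amplitude $1-N\,d\tau/2$. The scattering matrix therefore obeys

$$dS=dZ-S\,dZ^\dagger S-NS\,d\tau+iB\,(dH\circ S+S\circ dH'),\qquad S=\begin{pmatrix}r&t'\\ t&r'\end{pmatrix}. \tag{2}$$

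The matrices $dZ$, $dH$ and $dH'$ are block diagonal, with independent $N\times N$ Gaussian blocks for the contacts $a=L,R$. The entries of $dZ$ are complex with variance $d\tau$. The matrices $dH$ and $dH'$ are Hermitian, with entries of variance $\mu(s)\,d\tau$, and carry the Aharonov–Bohm phases. The symbol $\circ$ denotes the Stratonovich product. The same noise is used for all $B$, since it defines the sample.

Equation (2) is the isotropic model of Dorokhov and of Mello, Pereyra and Kumar [11] in stochastic form [12], with a variable cross section and a flux term. It preserves unitarity exactly. We assume

$$N^2\mu=c\,s^{-2-2/\gamma},\qquad N\ge c'\,s^{-1-\epsilon}, \tag{3}$$

with $0<\gamma<2$ and $c,c',\epsilon>0$. The second condition keeps the contacts diffusive. We show later that cones and horns satisfy Eq. (3). We write

$$s_B=(c\,\Delta B^2)^{\gamma/2},\qquad \lambda=N\mu\,\Delta B^2,\qquad \kappa=N\lambda=s^{-2}(s_B/s)^{2/\gamma}. \tag{4}$$

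The conductance of the whole sample is $G={\rm Tr}\,t^\dagger t$ at $s=0$. Our results are the following.

(i) As $\Delta B\to0$,

$$\langle(\Delta G)^2\rangle=8a_\gamma\langle V\rangle\,(c\,\Delta B^2)^{\gamma/2}\,[1+o(1)], \tag{5}$$

$$a_\gamma=\Big(\frac\gamma2\Big)^{\gamma}\frac{\Gamma(1-\gamma/2)}{\Gamma(1+\gamma/2)},\qquad V=\sum_jT_j^2(1-T_j). \tag{6}$$

Here the $T_j$ are the transmission eigenvalues of the whole sample, and $V>0$ with probability one.

(ii) The ratio $\Delta G/\sqrt{s_B}$ converges, in distribution and with all moments, to $\sqrt{8a_\gamma V}$ times an independent standard normal variable.

(iii) With probability one, $G(B)$ is continuous, and on every field interval its graph has Hausdorff and box dimension $2-\gamma/2$.

Before deriving these statements we fix some notation. Subscripts 1 and 2 refer to the fields $B$ and $B+\Delta B$. We write $\|M\|$ for the Hilbert–Schmidt norm and $\|f\|_p=\langle|f|^p\rangle^{1/p}$. For a process $f$, $\mathcal Lf$ is its Itô drift and $[f]$ is the rate of its quadratic variation. Constants $C$ may depend on the wire, on $R$, on the parameters in Eq. (3) and on the order of a moment. They never depend on $N$, $s$ or $\Delta B$.

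The increment $dt$ multiplies $t$ from the left and from the right, so $t$ keeps rank at most $n$. The same holds for $t'$. Call a polynomial in traces *regular* if each trace contains at least two factors from $t$, $t'$ and their adjoints. For regular $Q_{12}=Q(S_1,S_2)$ and $q=\|S_1-S_2\|^2$,

$$|Q_{12}|\le C,\qquad|Q_{12}-Q_{11}|\le C\sqrt q,\qquad|Q_{11}+Q_{22}-Q_{12}-Q_{21}|\le Cq. \tag{7}$$

To see this, interpolate linearly between $S_1$ and $S_2$. In each trace, bound two factors (transmission blocks or differences) in Hilbert–Schmidt norm. The other factors are contractions.

We now write down the equations of motion. For the left contact let $\Theta=1-rr^\dagger=t't'^\dagger$, $\tilde\Theta=t^\dagger t$ and $K=\Theta r$, so that $\|K\|^2=V$. With the rule $\langle dZ_LM\,dZ_L^\dagger\rangle={\rm Tr}M\,d\tau$, the disorder in a left slice gives

$$\begin{aligned}d\Theta&=-\Theta\,dZ_Lr^\dagger-r\,dZ_L^\dagger\Theta+\{G-(N+G)\Theta\}\,d\tau,\\ dK&=\Theta\,dZ_L\tilde\Theta-r\,dZ_L^\dagger K-K\,dZ_L^\dagger r-(N+2G)K\,d\tau.\end{aligned} \tag{8}$$

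A right slice gives $dr=-t'dZ_R^\dagger t$. The flux multiplies $r$ and $K$ on both sides by unitary matrices. For $M=r$ or $K$ it therefore damps ${\rm Tr}M_1M_2^\dagger$ at the rate $\lambda$, and adds at most $C(\lambda/N)\|M_1\|^2$ to its quadratic variation rate.

Define

$$Y={\rm Tr}(1-r_1r_2^\dagger),\quad X={\rm Tr}K_1K_2^\dagger,\quad U={\rm Tr}\,t_1t_2^\dagger,\quad U'={\rm Tr}\,t_1't_2'^\dagger .$$

Note that ${\rm Re}\,Y\ge0$. The opening of a new channel changes none of these quantities. Itô's formula gives

$$\mathcal LY=-Y^2+\lambda(N-Y)-UU',\qquad[Y]\le C(1+{\rm Re}\,Y+\lambda), \tag{9}$$

$$\mathcal LX=-(2Y+\lambda)X+Q,\qquad[X]\le C(1+\lambda/N). \tag{10}$$

The bound in Eq. (9) holds because the left noise of $Y$ is

$$-{\rm Tr}\{dZ_Lr_2^\dagger(1-r_1r_2^\dagger)+dZ_L^\dagger(1-r_1r_2^\dagger)r_1\},$$

and $\|1-r_1r_2^\dagger\|^2\le2\,{\rm Re}\,Y$. In Eq. (10) the disorder terms proportional to $N$ have cancelled, and the left slices contribute

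$$-2(G_1+G_2)X+{\rm Tr}\,\Theta_1\Theta_2\;{\rm Tr}\,\tilde\Theta_1\tilde\Theta_2+2\,{\rm Tr}K_1r_2^\dagger\;{\rm Tr}\,r_1K_2^\dagger$$

to $Q$. The right slices contribute contractions of $t'dZ_R^\dagger t$ with its adjoint, which produce two traces with two transmission factors each. Thus $Q$ is regular. The same equations hold for the right contact, and we add the index $a$ when needed.

The trace of Eq. (8) gives $dG=-2G^2d\tau-2\,{\rm Re}\sum_a{\rm Tr}K_a^\dagger dZ_a$. Hence

$$\mathcal L\,\Delta G=-2(G_1+G_2)\Delta G,\qquad[\Delta G]=2k, \tag{11}$$

$$k=\sum_a\|K_{a1}-K_{a2}\|^2=\sum_a(V_1+V_2-2\,{\rm Re}X_a).$$

Both $G$ and $V$ have bounded drift and noise, so they converge as $s\to0$.

To see that $V>0$, put $f(T)=T^2(1-T)$ and $m=\sum T_j^2$. The left-slice terms of Eq. (10) at equal fields, doubled for the two contacts, give $\mathcal LV\ge2m^2-12nV$. So $V$ cannot remain zero initially. Equation (8) gives $[V]=4\sum f'(T_j)^2f(T_j)$. Since $f'^2\le T^4+4f$, this is at most $4V(m^2+4V)$. Therefore $\mathcal L\ln V\ge-12n-8$. The martingale part of $\ln V$ is then bounded above and must converge, so $\ln V$ cannot reach $-\infty$.

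Next we bound the increments. Equation (2) gives

$$\mathcal Lq=-2\,{\rm Re}\sum_a(Y_a-U)(Y_a-U')+2\lambda\,{\rm Re}\,{\rm Tr}\,S_1S_2^\dagger .$$

The factors in the sum are traces of diagonal blocks of $1-S_1S_2^\dagger$ and $1-S_2^\dagger S_1$, so their real parts are nonnegative. Their imaginary parts are $J_a+O(\sqrt q)$, where $J_a={\rm Im}\,Y_a$. Equations (7) and (9) give

$$\mathcal LJ=-(2\,{\rm Re}\,Y+\lambda)J+O(\sqrt q).$$

Also $[J]\le C(q+\lambda)$, because the disorder noise of $J$ has polynomial coefficients that vanish for $S_1=S_2$.

The disorder noise of $S_1-S_2$ and of $K_1-K_2$ consists of terms $M\,dZ\,M'$ and $M\,dZ^\dagger M'$. In each term one factor has operator norm at most $C\sqrt q$ and the other is bounded. Disorder thus contributes at most $Cq^2$ to $[q]$ and $Ckq$ to $[k]$. The flux noise involves only $S_1S_2^\dagger$, $K_1K_2^\dagger$ and the reversed products, each minus its adjoint. It contributes at most $C\lambda q$ and $C\lambda k$. For $\Psi=q+J_L^2+J_R^2$ we obtain

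$$\mathcal L\Psi\le C(\Psi+\kappa),\qquad[\Psi]\le C\Psi(\Psi+\kappa). \tag{12}$$

By Eqs. (7) and (10), each contact contributes to $\mathcal Lk$ the amount

$$4\,{\rm Re}(YX)-2G_1V_1-2G_2V_2+O(q+\lambda).$$

We insert $2\,{\rm Re}\,Y=G_1+G_2+\|r_1-r_2\|^2$ and $2\,{\rm Re}X\le V_1+V_2$. The first three terms are then at most

$$-(G_1-G_2)(V_1-V_2)+q(V_1+V_2)-4J\,{\rm Im}X\le C\Psi .$$

Hence

$$\mathcal Lk\le C(\Psi+\lambda),\qquad[k]\le Ck(\Psi+\lambda). \tag{13}$$

For $p\ge2$, Itô's formula and Hölder's inequality turn Eqs. (12) and (13) into

$$\frac{d\|\Psi\|_p}{d\tau}\le C(\|\Psi\|_p+\kappa),\qquad\frac{d\|k\|_p}{d\tau}\le C(\|\Psi\|_p+\lambda).$$

The initial values, set by the wire, are $O(\Delta B^2)$. Using $\lambda\le Cs\kappa$ and $k\le8n$, we integrate to find

$$\|\Psi\|_p\le Cs^{-1}(s_B/s)^{2/\gamma},\qquad\|k\|_p\le C\min\{1,(s_B/s)^{2/\gamma}\}. \tag{14}$$

Equation (11) is linear with a bounded integrating factor. The Burkholder–Davis–Gundy inequality [13] bounds the $2p$-th moment of a martingale by the $p$-th moment of its quadratic variation. Since $\gamma<2$, it yields

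$$\|\Delta G(s)\|_{2p}^2\le C\Big(\Delta B^2+\int_s^R\|k\|_p\,ds'\Big)\le Cs_B . \tag{15}$$

We now calculate the prefactor. Put $u=s/s_B$ and $y=s_BY$, and let $\Delta B\to0$ on a fixed window $0<u_0\le u\le u_1$. On this window $Ns_B\to\infty$ and $\lambda s_B\to0$. Since $|Y|\le C(1+\Psi)$, Eq. (14) gives $\|y\|_2\le C(s_B+u^{-1-2/\gamma})$. The noise in Eq. (9) and the terms $\lambda Y$ and $UU'$ therefore drop out in mean square. What remains is $-dy/du=-y^2+u^{-2-2/\gamma}$.

The solution that vanishes at infinity is $y_*=-\psi'/\psi>0$, where $\psi''=u^{-2-2/\gamma}\psi$ and $\psi(\infty)=1$. Explicitly,

$$\psi(u)=\Gamma(1+\gamma/2)\,(2/z)^{\gamma/2}I_{\gamma/2}(z),\qquad z=\gamma u^{-1/\gamma}, \tag{16}$$

with $I$ the modified Bessel function. The difference $y-y_*$ decays at the rate ${\rm Re}(y+y_*)\ge0$. Its root mean square at $u$ is thus at most its value at $u_1$ plus $o(1)$. That value is $O(u_1^{-1-2/\gamma})$ and $u_1$ is arbitrary, so $y\to y_*$ in mean square.

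In the same way Eq. (10) reduces to $dX/du=2y_*X$. Across the window, and on to $s=0$, $V_1$ and $V_2$ change by $o(1)$. At $u_1$, both $X$ and $V_2$ differ from $V_1$ by $O(\sqrt k)=O(u_1^{-1/\gamma})$. Therefore $X\to V\psi^{-2}$ and $k\to4V(1-\psi^{-2})$ for every $u>0$. Equation (14) permits dominated convergence, so that in the mean

$$\frac1{s_B}\int_0^R2k\,ds\;\to\;8V\int_0^\infty(1-\psi^{-2})\,du . \tag{17}$$

Call the last integral $a_\gamma$. The function $\psi(u)\int_0^u\psi^{-2}$ solves the same equation as $\psi$, vanishes at zero, and equals $u-a_\gamma+o(1)$ at large $u$. It is therefore proportional to $\sqrt u\,\mathcal K_{\gamma/2}(z)$, with $\mathcal K$ the Macdonald function. The small-$z$ expansion

$$2\mathcal K_\nu(z)\simeq\Gamma(\nu)(z/2)^{-\nu}+\Gamma(-\nu)(z/2)^\nu$$

then gives the value in Eq. (6).

By Eqs. (14) and (15), $\|\Delta G(s)\|_2^2/s_B$ is bounded and tends to zero at each fixed $s>0$. The drift in Eq. (11) thus contributes only $o(\sqrt{s_B})$ to $\Delta G$, as does the initial value. The rest is a martingale $\mathcal M$ whose quadratic variation is given by Eq. (17). This proves (i).

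The part of $\mathcal M$ accumulated before $u_1$ has variance $O(s_Bu_1^{1-2/\gamma})$, which is negligible for large $u_1$. The quadratic variation $v_{\mathcal M}$ of the later part is at most $Cs_Bu_1$. It is asymptotically fixed by the value of $V$ at $u_1$. The martingale $\exp(i\omega\mathcal M+\omega^2v_{\mathcal M}/2)$ then shows that this part is conditionally normal in the limit. Together with Eq. (15), this proves (ii).

We come to the dimension of the graph. By Eq. (15) and Kolmogorov's criterion [13], $G(B)$ can be chosen Hölder continuous with every exponent below $\gamma/2$. The upper box dimension is therefore at most $2-\gamma/2$ [14]. For the lower bound we must show that $\Delta G$ is rarely close to zero. The reason is that the far parts of the contacts act almost independently at the two fields.

Let $\delta=|\Delta B|$ be small, fix a small $\eta>0$, and put $s_0=s_B^{1+\eta}$. By Eqs. (3) and (4) we can choose $\zeta>0$ such that $Y_0=s_0^{-1-\zeta}$ satisfies $\kappa\ge16Y_0^2$ and $N\ge4Y_0$ for all $s\le3s_0$. Write $P={\rm Re}\,Y$.

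For $P\le Y_0$, Eq. (9) gives $\mathcal LP\ge\kappa/2$ and $[P]\le C\kappa/Y_0$. For $P>Y_0$ it gives $\mathcal Le^{-P}\le C\kappa e^{-Y_0}$. In both cases

$$\mathcal Le^{-P}\le-\tfrac14\kappa e^{-P}+C\kappa e^{-Y_0}.$$

Integrating from $3s_0$, we find $\langle e^{-P}\rangle\le Ce^{-Y_0}$ for $s\le2s_0$. So $P\ge Y_0/2$ except with probability $Ce^{-Y_0/2}$.

When $P\ge Y_0/2$, Eq. (10) and Young's inequality give

$$\mathcal L|X|^{2p}\le-(Y_0+\lambda)\,(|X|^{2p}-CY_0^{-p}).$$

Otherwise the same bound holds with an extra term $CY_0$, whose average is exponentially small. Since $Y_0s_0=s_0^{-\zeta}$ is large,

$$\langle|X|^{2p}\rangle\le CY_0^{-p}\qquad\text{for }s\le s_0\text{ and all }p. \tag{18}$$

The bounded coefficients of $V_i$ also give $\|V_i(s)-V_i(s_0)\|_{2p}\le C\sqrt{s_0}$ for $s\le s_0$.

Fix $v>0$; constants may now depend on $v$ and $\eta$. Let $v_*=V_1(s_0)+V_2(s_0)$ and consider the event $v_*\ge v/2$. By Eq. (11),

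$$\xi=\Delta G\,\exp\Big(2\int_s^{s_0}(G_1+G_2)\,ds'\Big)$$

is a martingale, with bounded rate $w=[\xi]=2k\,(1+O(s_0))$. Put $\alpha=1-\eta$ and $\Lambda=4v_*/(1-\eta/2)$. The last two estimates show that at each $s\le s_0$ we have $\alpha\Lambda\le w\le\Lambda$, except with a probability smaller than any power of $\delta$.

We now use a comparison function, in the spirit of small-ball estimates for controlled martingales [15]. For $\delta\le h\le1$ let $\vartheta=s+h^2$ and $\phi=\vartheta^{-\alpha/2}\exp(-\xi^2/2\Lambda\vartheta)$. Then

$$\mathcal L\phi=\frac{\phi}{2\vartheta}\Big\{\alpha-\frac w\Lambda-\frac{\xi^2}{\Lambda\vartheta}\Big(1-\frac w\Lambda\Big)\Big\}.$$

This is nonpositive for $\alpha\Lambda\le w\le\Lambda$, and it never exceeds $Ch^{-3}$. The average of $\phi$ at $s=0$ over our event is therefore at most $Cs_0^{-\alpha/2}$. On the other hand, $\phi\ge h^{-\alpha}/C$ at $s=0$ if $|\Delta G|\le h$. Finally, the probability that $V\ge v$ while $v_*<v/2$ is smaller than any power of $\delta$. Hence

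$${\rm Prob}\,(V\ge v,\ |\Delta G|\le h)\le C\,h^\alpha s_0^{-\alpha/2}\qquad(h\ge\delta), \tag{19}$$

the case $h>1$ being trivial.

For $d>1$, integration of Eq. (19) against $h^{-d-1}$ gives

$$\big\langle 1_{V\ge v}\,(\delta^2+\Delta G^2)^{-d/2}\big\rangle\le C\,\delta^{\alpha-d-\alpha(1+\eta)\gamma/2}.$$

For any $d<2-\gamma/2$ we can take $\eta$ so small that this is integrable at $\delta=0$. Now lift Lebesgue measure on $\{B:V(B)\ge v\}$, within a given interval, to the graph. The lifted measure almost surely has finite $d$-energy. It is nonzero for small enough $v$, because $V>0$ for almost every $B$. A set carrying a nonzero measure of finite $d$-energy has Hausdorff dimension at least $d$ [14]. Applying this to all rational intervals proves (iii).

It remains to discuss real contacts. Consider a slowly flaring contact of conductivity $\sigma$, with radius $W(x)$ at distance $x$, in a perpendicular field. Its remaining resistance is $s=\int_x^\infty dx'/\pi\sigma W^2$. The large-conductance limit of Eq. (9) is the Riccati form of $d^2\psi/ds^2=\kappa\psi$. Matching this to the diffusion equation of a narrow conductor in a field [16] fixes the flux parameter of the model:

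$$\kappa=(\pi\sigma W^2)^2\,(eW\Delta B/2\hbar)^2 .$$

Let $W\propto x^a$ with $1/2<a\le1$. We also allow the swept part of the field to fall off as $x^{-b}$ with $0\le b<3/2$. Then $s\propto x^{1-2a}$, $N\propto x^{2a}$ and $\kappa s^2\propto x^{2(a+1-b)}$. Equation (3) holds, with

$$\gamma=\frac{2a-1}{a+1-b}. \tag{20}$$

This covers the whole range $0<\gamma<2$.

For a cone $W=\theta x$ in a uniform field, $\gamma=1/2$ and $D_F=7/4$, whatever the wire. With $a_{1/2}\approx0.676$, Eq. (5) becomes

$$\langle(\Delta G)^2\rangle\simeq1.22\,\frac{\langle V\rangle}{\sigma\,\theta^{3/2}}\Big(\frac{e|\Delta B|}{\hbar}\Big)^{1/2}. \tag{21}$$

The relevant paths reach a distance $x_B=(2\hbar/e\theta|\Delta B|)^{1/2}$. In a metallic wire $\langle V\rangle=2G/15$.

The classical dwell time exponent follows from the same diffusion equation, with $\kappa\propto\Omega W^4$ and $\Omega$ the Laplace variable conjugate to time. Then $\kappa s^2\propto\Omega x^2$. The probability of returning to the wire after a time longer than $t$ therefore decays as $t^{-\gamma_t}$ with $\gamma_t=a-1/2$. Table I shows that $\gamma$ and $\gamma_t$ need not agree. The identification of the two exponents made in Ref. [3] is thus not generally valid.

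| Contact and swept field | $\gamma_t$ | $\gamma$ | $D_F$ |
|---|---|---|---|
| Cone, uniform field | 1/2 | 1/2 | 7/4 |
| Horn $W\propto x^{3/4}$, uniform field | 1/4 | 2/7 | 13/7 |
| Cone, field $\propto1/x$ | 1/2 | 1 | 3/2 |
| Cone, field $\propto x^{-4/3}$ | 1/2 | 3/2 | 5/4 |

*Table I. Dwell time exponent $\gamma_t$, variance exponent $\gamma$ from Eq. (20), and dimension $D_F$ of the graph. None of them depends on the wire.*

The absence of a quantum cutoff has a simple reason. In a hierarchy of partial barriers, smaller field scales probe regions with ever fewer channels, until less than one is left [7]. In a funnel they probe regions whose conductance $1/s_B$ grows. Statement (ii) also shows that the increments are non-Gaussian whenever $V$ fluctuates, although all moments scale as $|\Delta B|^{p\gamma/2}$. Non-Gaussian increments alone therefore do not imply multifractality.

Our results assume isotropic scattering in the contacts, the unitary symmetry class, and full phase coherence at zero temperature. If the contacts end in reservoirs at $s=s_1$, the same derivation with $s_1/s_B$ fixed gives

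$$\langle(\Delta G)^2\rangle\simeq8\langle V\rangle\,s_B\int_{s_1/s_B}^\infty(1-\psi^{-2})\,du . \tag{22}$$

The logarithmic slope of this function passes from $\gamma$ to 2 as $\Delta B$ decreases. A slope slightly below 2 over a short range may thus belong to a crossover. Dephasing should act similarly once $x_B$ exceeds the phase coherence length $L_\varphi$.

The contacts of Ref. [3] are planar, and their resistance grows logarithmically with size. They lie outside Eq. (3), and we do not claim to explain the measured exponents or their dependence on length. The same wires would, however, be suitable for a test with three-dimensional contacts. Take $G\approx1400$, $\sigma\approx1.7\times10^3\,{\rm nm}^{-1}$ and $\theta=0.3$. At $\Delta B=10$ mT, Eq. (21) gives an rms increment of about $0.06\,e^2/h$, with $x_B\approx0.7\,\mu$m. The reported noise was at most $0.007\,e^2/h$ and $L_\varphi$ was $1.3\,\mu$m. The accessible field range grows as $L_\varphi^2$.

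In summary, we have proved Eq. (1) down to arbitrarily small field scales for an arbitrary nanowire between isotropically disordered, widening contacts. The exponent, the prefactor and the limiting distribution of the increments are given in closed form. Ordinary diffusion suffices to make the magnetoconductance a fractal, and the shape of the contacts sets its dimension.

---

[1] S. Washburn and R. A. Webb, Rep. Prog. Phys. **55**, 1311 (1992).

[2] R. Ketzmerick, Phys. Rev. B **54**, 10841 (1996).

[3] H. Hegger, B. Huckestein, K. Hecker, M. Janssen, A. Freimuth, G. Reckziegel, and R. Tuzinski, Phys. Rev. Lett. **77**, 3885 (1996).

[4] A. S. Sachrajda *et al.*, Phys. Rev. Lett. **80**, 1948 (1998); C. A. Marlow *et al.*, Phys. Rev. B **73**, 195318 (2006).

[5] K. R. Amin *et al.*, Commun. Phys. **1**, 1 (2018); N. L. Pessoa *et al.*, arXiv:2111.10445; M. A. A. de Sousa *et al.*, arXiv:2605.15447.

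[6] B. Huckestein, R. Ketzmerick, and C. H. Lewenkopf, Phys. Rev. Lett. **84**, 5504 (2000).

[7] L. Hufnagel, R. Ketzmerick, and M. Weiss, Europhys. Lett. **54**, 703 (2001).

[8] I. Guarneri and M. Terraneo, arXiv:cond-mat/0109325; G. Benenti, G. Casati, I. Guarneri, and M. Terraneo, Phys. Rev. Lett. **87**, 014101 (2001).

[9] V. I. Kozub, J. Caro, and P. A. M. Holweg, Phys. Rev. B **50**, 15126 (1994).

[10] B. Ludoph and J. M. van Ruitenbeek, Phys. Rev. B **61**, 2273 (2000); see also B. Ludoph *et al.*, Phys. Rev. Lett. **82**, 1530 (1999).

[11] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988). For constrictions at a single field see C. W. J. Beenakker and J. A. Melsen, Phys. Rev. B **50**, 2450 (1994).

[12] S. Bachmann and W. De Roeck, J. Stat. Phys. **139**, 541 (2010).

[13] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, Berlin, 1999), Chaps. I and IV.

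[14] K. Falconer, *Fractal Geometry*, 2nd ed. (Wiley, Chichester, 2003), Theorem 4.13 and Corollary 11.2.

[15] S. N. Armstrong and O. Zeitouni, arXiv:1402.2402.

[16] B. L. Altshuler and A. G. Aronov, JETP Lett. **33**, 499 (1981).
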